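\documentclass[reprint,amsmath,amssymb,aps,nofootinbib]{revtex4-2}
\usepackage{amsthm}
\usepackage{braket}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\nrm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A loss-tolerant atom-photon architecture for device-independent
quantum key distribution without heralding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An atom-photon link needs a quantum memory at only one of its two stations, but photon loss exposes it to the detection loophole. We show that such a link supports device-independent quantum key distribution (DIQKD) at every overall efficiency $\eta>0$, without heralding, fair sampling, or additional test devices. An atomic register is entangled with one photon in $d$ time bins and tested with a finite-field variant of the magic-square game. We prove a closed-form asymptotic key rate that holds against general attacks, including devices with memory. Without noise, $2\log_2(1/\eta)+O(\log\log(1/\eta))$ register qubits give more than one secret bit per detected photon. For sufficiently large $d$, $\lceil 6/\eta\rceil$ photonic settings suffice, while more than $1/\eta$ are necessary. For a white-noise fraction $\nu<1/2$, the rate per emitted photon is $(1-2\nu-o(1))\,\eta\log_2 d$ as $d$ grows. An explicit attack matches this rate, and at $\nu=0$ it equals, to leading order, the capacity of the erasure channel with trusted devices. At the $24.9\,\%$ transmission of a recently reported 25-km fiber, 18 noiseless qubits yield a positive key. The result is theoretical, and the required hardware lies well beyond present experiments.
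\end{abstract}

\maketitle

Device-independent quantum key distribution (DIQKD) derives the secrecy of a key from a Bell test, so that no model of the measurement devices is needed \cite{Ekert,Acin,ARV}. Its main obstacle is photon loss. An untrusted detector may decide whether to click after it has seen its setting, and rounds without a click therefore cannot simply be dropped. Experiments with two matter nodes avoid this problem by heralding entanglement before the settings are chosen \cite{Nadlinger,Zhang,Lu}. Other proposals add a heralded amplifier \cite{Gisin}, or further test devices close to the source \cite{Lim,LeRoy}. With such additional devices, quantum correlations can be certified at arbitrary loss \cite{Sekatski,Chaturvedi}.

Meiers \emph{et al.}\ \cite{Meiers} recently operated a simpler, asymmetric link, in which one party holds a trapped ion and the other directly measures a photon after 25\,km of fiber. They report a CHSH value of $2.75^{+0.16}_{-0.15}$ and a model-dependent estimate of 69 key bits from 10908 detected pairs. Their herald is the photon detection itself, and they state that the detection loophole remains open. Better statistics cannot close it. With two photonic settings, any efficiency $\eta\le1/2$ admits a local model \cite{MassarPironio}, and the fiber alone transmits only $24.9\,\%$.

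Known DIQKD thresholds for two devices without heralding are also far above this transmission. The lowest efficiency for which we know an explicit security proof against general attacks is $68.5\,\%$ at both parties, obtained by Sandfuchs and Renner \cite{SR} for the protocol of Ref.~\cite{Xu}. When one party detects perfectly, $85.8\,\%$ has been reported for the CHSH protocol \cite{Su}, and $50\,\%$ in a one-sided device-independent analysis \cite{Vallone}. Bell violation alone requires less. It survives arbitrary loss in high dimension \cite{Massar,Miklin}, and atom-photon tests with $N$ settings reach $\eta>1/N$ \cite{VPB}. The security results closest to ours are the parallel-repetition bounds on an eavesdropper's guessing probability \cite{JMS,Vidick,JK}. We expect that they also imply loss tolerance in some polynomially large dimension, but their exponents are too weak for the scaling and rates obtained below.

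In this work, we make the asymmetric architecture fully device independent at any loss. We keep one matter node and one transmitted photon per round, and enlarge the alphabet of that photon to $d$ time bins. The central result is that a suitable Bell test certifies close to $\log(\eta d)$ private bits per detected photon. Reconciling the pattern of lost photons costs only about $\log(1/\eta)$ bits per detected photon, so a key appears once $d$ is somewhat larger than $\eta^{-2}$. Explicit attacks show that the number of settings is optimal within a constant factor and that the rate is optimal to leading order in $\log d$. Throughout, $\log$ has base two and $h$ is the binary entropy.

\section{Setup}\label{sec:setup}

Alice holds an atomic register and Bob a photonic analyzer. This section describes their intended operation. The security proof does not assume that the devices follow it.

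Let $q=2^m$ and $d=q^2$. We write $\F$ for the field with $q$ elements and $\chi(z)=(-1)^{\tr z}$, where $\tr$ is the trace from $\F$ to $\mathbb F_2$. Every $z\in\F$ has a unique square root $\sqrt z$.

\subsection{Atom-photon entanglement}

Alice's register consists of $2m$ qubits. Its basis states and the $d$ time bins of the photon are both labeled by pairs $(i,j)\in\F^2$. Each round begins with the state
\begin{equation}
\ket{\Phi}=\frac1q\sum_{i,j\in\F}\ket{i,j}_{\rm at}\ket{i,j}_{\rm ph}.
\end{equation}
Interfaces between a multi-qubit register and one time-bin photon have been proposed in Ref.~\cite{Zheng}.

For a test setting $x\in\F$, Alice measures in the basis
\begin{equation}\label{eq:alice}
\ket{\alpha_{xa}}=\frac1q\sum_{i,j}\chi(xij+a_0i+a_1j)\ket{i,j},
\end{equation}
with outcome $a=(a_0,a_1)\in\F^2$. This amounts to controlled-$Z$ gates between the two halves of the register, followed by a readout of each qubit in the $X$ basis.

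\subsection{Fiber link and photonic measurement}

Bob actively selects a setting $y$ from a fixed set $\mathcal Y\subseteq\F$ of size $N$ and measures in the basis
\begin{equation}\label{eq:bob}
\ket{\beta_{yb}}=\frac1{\sqrt q}\sum_{t\in\F}\chi(b_0t)\ket{t,\,b_1+yt},
\end{equation}
with outcome $b=(b_0,b_1)\in\F^2$. The setting sorts the time bins into $q$ groups, and the bins of each group interfere in a Hadamard network. If no photon is detected, the outcome is $\varnothing$. The click probability $\eta$ includes all losses from emission to detection.

Whenever Bob's detector clicks, the ideal outcomes obey
\begin{equation}\label{eq:win}
a_0+a_1y+b_0+b_1x=\sqrt{xy},
\end{equation}
see Appendix~\ref{App:A}. This relation is our Bell test. As in the magic square \cite{Mermin,Peres}, Alice fills a row, Bob fills a column, and their entries are compared at the intersection. Here the entries are elements of $\F$. The measurements resemble those of the hidden-matching game \cite{BRSW}.

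\section{QKD protocol}\label{sec:protocol}

Each of $n$ rounds proceeds on a fixed schedule.
\begin{enumerate}
\item The state is distributed. Bob draws $y\in\mathcal Y$ uniformly and records $b\in\F^2\cup\{\varnothing\}$.
\item With a small probability $\gamma$, Alice privately selects a test round. She then draws $x\in\F$ uniformly and records $a$.
\item Bob announces $y$, but not whether he saw a click.
\item If the round is not a test, Alice measures her stored register in the basis~\eqref{eq:bob} for this $y$ and records the result $a'$. Ideally, $a'=b$ whenever $b\ne\varnothing$.
\end{enumerate}
If Alice's readout fails, she records a uniformly random outcome.

After the last round, Alice publishes her test data. Bob aborts unless the frequencies of non-test rounds, tests without a click, passed tests, and failed tests are all close to their expected values. His raw key is his entire outcome string, including the symbols $\varnothing$. He sends an error-correction syndrome and a verification hash, and both parties apply privacy amplification. No round is postselected, which excludes the memory attacks on postselection found in Ref.~\cite{SW}.

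We use the usual assumptions of sequential DIQKD \cite{ARV,GEAT}: quantum theory, private random settings, trusted classical processing, an authenticated public channel, and isolated laboratories. The source is attributed to the eavesdropper, Eve. The devices may have any finite dimension and arbitrary quantum memory. As for any emitter located inside a laboratory, isolation includes the assumption that the outgoing light carries no record of earlier outcomes.

\section{Key rate and results}\label{sec:results}

Three observable numbers enter the analysis. The first is $\eta$. The second is an upper bound $\varepsilon$ on the probability that Eq.~\eqref{eq:win} fails, given a click. The third is an upper bound $Q\le1/2$ on the probability that $a'\neq b$, given a click. All are averaged over the settings, and the click probability may depend on $y$ and on the state in any way. For a free parameter $\theta\in(0,1]$, we define
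\begin{equation}\label{eq:Delta}
k=\theta(2-\theta),\qquad
\Delta=\frac1k\left(2\theta\varepsilon+\frac{2.38}{\sqrt{\eta N}}\right).
\end{equation}

\begin{theorem}\label{thm:entropy}
For any state and measurements with $\Delta<1$, the entropy of Bob's outcome $B$, given his setting $Y$ and Eve's quantum system $E$, satisfies
\begin{equation}\label{eq:entropy}
H(B|YE)\ge\eta\left[(1-\Delta)\log(k^6\eta d)-8.66\right].
\end{equation}
\end{theorem}

The proof occupies Appendices~\ref{App:B} and~\ref{App:C}. Its starting point is that answers to three different settings of Bob can satisfy Eq.~\eqref{eq:win} together for at most two values of $x$. From this we show that Eve cannot produce a short list that usually contains Bob's outcome. Entropy accumulation then gives the key rate (Appendix~\ref{App:D}).

\begin{theorem}\label{thm:rate}
Consider an honest implementation with independent, identical rounds and parameters $\eta,\varepsilon,Q$ such that $\Delta<1$. In the limit $n\to\infty$ followed by $\gamma\to0$, the protocol achieves, against general attacks, a key rate $r$ per round with
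\begin{align}\label{eq:rate}
\frac r\eta\ge{}&(1-\Delta)\log(k^6\eta d)-8.66\nonumber\\
&-\frac{h(\eta)}{\eta}-h(Q)-Q\log d .
\end{align}
\end{theorem}

To discuss this bound, we let a fraction $\nu$ of the detected events be white noise, so that $\varepsilon=Q=\nu$ are valid upper bounds.

\begin{corollary}\label{cor}
Let $\eta>0$ be arbitrary.

(a) If $\nu=0$, $N=q$, and $\eta q\ge\max\{256,\log^2(1/\eta)\}$, then $r>\eta$.

(b) If $\nu=0$ and $N=\lceil6/\eta\rceil$, then $r>0$ for all sufficiently large $q$.

(c) If $\nu<1/2$, $N=q$, $m\ge16$, and $\eta q\ge m^4$, then
\begin{equation}\label{eq:asym}
\frac r\eta\ge(1-2\nu)\log d-2\log\frac1\eta-6\log m-18 .
\end{equation}
\end{corollary}

Part (a) removes the efficiency threshold. At an attenuation of $0.2$\,dB/km, each further 15\,km of fiber costs about two register qubits. Part (c) also covers inefficient atomic readout, since a readout efficiency $\eta_{\rm A}$ acts as white noise with $\nu=1-\eta_{\rm A}$. In high dimension, any $\eta_{\rm A}>1/2$ combined with any $\eta>0$ thus gives a key. In particular, equal efficiencies above $50\,\%$ suffice, compared with $68.5\,\%$ for the qubit protocol of Ref.~\cite{SR}.

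Parts (b) and (c) are close to the best possible, as two attacks show (Appendix~\ref{App:E}). The first is due to Massar and Pironio \cite{MassarPironio}.

\begin{proposition}\label{prop}
(a) If $N\le1/\eta$, the honest statistics have a local model and certify no key.

(b) For $\nu\le1/2$ and $\gamma\to0$, no classical processing of the data of this protocol, even with two-way communication, achieves a rate above $(1-2\nu)\,\eta\log d$.
\end{proposition}

For fixed $\eta$ and $\nu<1/2$, the optimal rate for these data is therefore
\begin{equation}
r=\bigl(1-2\nu-o(1)\bigr)\,\eta\log d\qquad(d\to\infty).
\end{equation}
The two-way secret-key capacity of the $d$-dimensional erasure channel with fully trusted devices is $\eta\log d$ \cite{PLOB}. Device independence thus costs a vanishing fraction of this capacity, at any loss.

\begin{table}[t]
\caption{Secret bits per detected photon guaranteed by Eq.~\eqref{eq:rate} with $\theta=1$, $N=q$, and $\varepsilon=Q=\nu$, rounded down. The efficiencies are taken from Ref.~\cite{Meiers}. They are the transmission of the 25-km fiber, that of the optical path from trap to analyzer, and the approximate ratio of event-ready trials to attempts.}
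\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$\eta$ & $\nu$ & qubits $2m$ & $\Delta$ & $r/\eta$\\
\hline
0.249 & 0 & 18 & 0.211 & 0.7\\
0.249 & 0 & 24 & 0.075 & 8.4\\
0.249 & 0.1 & 24 & 0.275 & 1.1\\
0.0109 & 0 & 28 & 0.178 & 1.0\\
0.0109 & 0.1 & 36 & 0.245 & 1.5\\
$2\times10^{-5}$ & 0 & 48 & 0.130 & 2.4
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab} evaluates Eq.~\eqref{eq:rate} at the losses reported in Ref.~\cite{Meiers}. The estimate given there corresponds to about $0.006$ bits per detected pair, with the detection loophole open. By Proposition~\ref{prop}(a), a two-setting link certifies no key at any of these efficiencies once all rounds are counted.

\section{Conclusion}

One matter node, one photon per round, and one untrusted photonic analyzer suffice for DIQKD at arbitrary loss. The register grows logarithmically with $1/\eta$, the tolerated white noise approaches $50\,\%$, and the noiseless rate reaches the trusted-device capacity to leading order in $\log d$.

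We report no experiment, and the result does not make the data of Ref.~\cite{Meiers} secure. Even the first row of Table~\ref{tab} needs $2^{18}$ mutually coherent time bins, and background counts grow with the number of bins. Our rates are asymptotic and are counted per emitted photon, so the rate per optical mode is small. The constants have not been optimized. It remains open whether $d$ can be lowered from about $\eta^{-2}$ to about $\eta^{-1}$, and how small a register can close the loophole over 25\,km.

\appendix

\section{Correlations and structure of the Bell test}\label{App:A}

\paragraph{Ideal correlations.}
Equations~\eqref{eq:alice} and~\eqref{eq:bob} define real orthonormal bases by orthogonality of characters. Since $\tr z^2=\tr z$, we have $\chi(xyt^2)=\chi(t\sqrt{xy})$, and hence
\begin{align*}
\braket{\alpha_{xa}|\beta_{yb}}&=q^{-3/2}\chi(a_1b_1)\sum_t\chi(tz),\\
z&=a_0+a_1y+b_0+b_1x+\sqrt{xy}.
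\end{align*}
The sum vanishes unless $z=0$. For real bases, the outcome probabilities on $\ket\Phi$ are the squared overlaps divided by $d$. This proves Eq.~\eqref{eq:win}, and also $a'=b$ when both parties use the same basis.

\paragraph{Counting properties.}
We call $(x,a)$ and $(y,b)$ compatible if Eq.~\eqref{eq:win} holds, and write $a\sim b$ when the settings are clear.

\begin{lemma}\label{lem:count}
(i) Fix $y$. Each $(x,a)$ is compatible with $q$ values of $b$. If $x\ne\tilde x$, exactly one $b$ is compatible with both $(x,a)$ and $(\tilde x,\tilde a)$.

(ii) Fix $x$, $(y,b)$, and $y'\neq y$. As $a$ runs over the outcomes compatible with $(y,b)$, the quantity $a_0+a_1y'$ takes each value in $\F$ once.

(iii) At most two pairs $(x,a)$ are compatible with three given pairs $(y_l,b^{l})$, $l=1,2,3$, whose settings are distinct.
\end{lemma}

\begin{proof}
Parts (i) and (ii) hold because an affine function on $\F$ can be prescribed freely at two points and is then determined. For (iii), multiply the three instances of Eq.~\eqref{eq:win} by $\lambda_1=y_2+y_3$, $\lambda_2=y_1+y_3$, and $\lambda_3=y_1+y_2$, and add them. In characteristic two, $\sum_l\lambda_l=\sum_l\lambda_ly_l=0$, so $a$ drops out:
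\[
\sum_l\lambda_lb^l_0+x\sum_l\lambda_lb^l_1=\sqrt x\,\sum_l\lambda_l\sqrt{y_l}.
\]
The last sum equals $\prod_{l<l'}(\sqrt{y_l}+\sqrt{y_{l'}})\neq0$. Thus $\sqrt x$ is a root of a nonzero polynomial of degree at most two. For each such $x$, part (ii) leaves at most one $a$.
\end{proof}

\section{Bound on Eve's lists}\label{App:B}

\paragraph{Notation.}
By Naimark dilation, and by giving Eve a purification, we may assume a pure state $\psi$ and projective measurements $\{A_{xa}\}$ and $\{B_{yb}\}$. Operators of different parties commute, and $\av{\cdot}$ is the expectation in $\psi$. Averages $\Ex_x$ and $\Ex_y$ are uniform over $\F$ and $\mathcal Y$. Sums over $b$ exclude $\varnothing$. Define
\[
G_{yb}=\Ex_x\sum_{a\sim b}A_{xa},\qquad R=\Ex_y\sum_bB_{yb}.
\]
Then $0\le G_{yb}\le1$, $\av R=\eta$, and
\begin{equation}\label{eq:err}
\Ex_y\sum_b\av{(1-G_{yb})B_{yb}}\le\eta\varepsilon .
\end{equation}
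Expand $\sum_bG_{yb}^2$ as an average over two settings of Alice. By Lemma~\ref{lem:count}(i), each unequal pair contributes the identity and each equal pair contributes $q$ times the identity. Therefore
\begin{equation}\label{eq:G2}
\sum_bG_{yb}^2=\Bigl(1-\frac1q\Bigr)+1\le2 .
\end{equation}

Let $E_{yb}$ be arbitrary projectors on Eve's system, which need not commute. One may read $E_{yb}$ as the event that Eve puts $b$ on her list after learning $y$. We set
\begin{gather*}
\Lambda=\Ex_y\sum_bE_{yb},\quad L=\av\Lambda,\quad
w=\Ex_y\sum_b\av{B_{yb}E_{yb}},\\
\phi_{yb}=G_{yb}B_{yb}E_{yb}\psi,\qquad
\omega=\Ex_y\sum_b\nrm{\phi_{yb}}^2 .
\end{gather*}
In this reading, $L$ is the mean list size and $w\le\eta$ is the probability that Bob clicks with a listed outcome.

\begin{lemma}\label{lem:list}
With $u=\omega/\eta$ and $u_0=2^{5/4}/\sqrt{\eta N}$,
\begin{equation}
L\ge\frac{\eta^2d}{16}\,(u-u_0)_+^6 .
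\end{equation}
\end{lemma}

Here $(\cdot)_+$ is the positive part. For the proof we may assume $u>u_0$, which implies $L>0$. As in monogamy games \cite{TFKW}, we bound overlaps between different settings, but here no measurement is trusted and three settings are needed. Define
\begin{align*}
\phi_y^{xa}&=\sum_{b\sim a}\phi_{yb},&
v_{xa}&=A_{xa}\,\Ex_y\phi_y^{xa},\\
D_{yb}&=N^{-1/2}B_{yb}R^{-1/2},&
J&=(1+\Lambda/L)^{-1/2}.
\end{align*}
The inverse of $R$ is taken on its support, which contains every $v_{xa}$. The operators $D_{yb}^\dagger D_{yb}$ form a pretty good measurement \cite{HW} of the pair $(y,b)$. We have
\begin{equation}\label{eq:facts}
\sum_{y,b}D_{yb}^\dagger D_{yb}\le1,\quad
J\Lambda J\le L,\quad \av{J^{-1}}\le\sqrt2,
\end{equation}
the last by concavity of the square root, and also $0<J\le1$. We now bound
\[
T=\Ex_x\sum_{y,b}\sum_{a\sim b}\nrm{D_{yb}J^{1/2}v_{xa}}^2
\]
from both sides.

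\paragraph{Lower bound.}
Let $\Gamma=R^{-1/2}J^{1/2}$ and $V=\Ex_x\sum_a\braket{v_{xa}|\Gamma v_{xa}}$. The definition of $G_{yb}$ gives
\[
\Ex_x\sum_a\braket{A_{xa}\psi|v_{xa}}
=\Ex_y\sum_b\av{G_{yb}^2B_{yb}E_{yb}}=\omega .
\]
Using the Cauchy-Schwarz inequality twice, first with weight $\Gamma$, we get
\[
\omega^2\le V\av{R^{1/2}J^{-1/2}}\le V\,(\sqrt2\,\eta)^{1/2}.
\]
Expanding the left vector in $V$, and using $B_{yb}\phi_{yb}=\phi_{yb}$, gives
\[
V=\Ex_x\Ex_y\sum_b\sum_{a\sim b}\braket{A_{xa}\phi_{yb}|B_{yb}\Gamma v_{xa}} .
\]
With these weights, the squared norms of the left vectors add up to $\Ex_y\sum_b\braket{\phi_{yb}|G_{yb}\phi_{yb}}\le\omega$, and those of the right vectors add up to $T$. Hence $V^2\le\omega T$, and
\begin{equation}\label{eq:Tlow}
T\ge\frac{\omega^3}{\sqrt2\,\eta}.
\end{equation}

\paragraph{Upper bound: repeated settings.}
In the term of $T$ with setting $y$, split
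\[
v_{xa}=\frac1NA_{xa}\phi_y^{xa}+\frac1NA_{xa}\sum_{y'\ne y}\phi_{y'}^{xa}.
\]
The triangle inequality gives $\sqrt T\le\sqrt{T_0}+\sqrt{T_1}$, where $T_0$ and $T_1$ contain the first and second parts. For fixed $y$, vectors with different $b$ lie in orthogonal subspaces of Bob's system. Together with Eq.~\eqref{eq:facts}, this yields
\begin{align*}
T_0&\le\frac1{N^2}\Ex_x\sum_{y,a}\nrm{A_{xa}\phi_y^{xa}}^2\\
&=\frac1{N^2}\sum_{y,b}\braket{\phi_{yb}|G_{yb}\phi_{yb}}\le\frac\omega N .
\end{align*}
The projector $A_{xa}$ commutes with $D_{yb}J^{1/2}$, so removing it cannot decrease $T_1$:
\begin{equation}\label{eq:T1}
T_1\le\frac1{N^2}\Ex_x\sum_{y,b}\sum_{a\sim b}
\Bigl\lVert D_{yb}J^{1/2}\sum_{y'\neq y}\phi_{y'}^{xa}\Bigr\rVert^2 .
\end{equation}
Expand the square, and consider first the terms with the same $y'$ on both sides. For $c\in\F$, let $\zeta_{y'}^{xc}$ be the sum of the $\phi_{y'b'}$ with $b'_0+b'_1x=c$. By Lemma~\ref{lem:count}(ii), as $a$ runs over the outcomes compatible with $(y,b)$, the vector $\phi_{y'}^{xa}$ runs once through all $\zeta_{y'}^{xc}$. These vectors do not depend on $(y,b)$, so we can sum over $(y,b)$ with Eq.~\eqref{eq:facts}. The terms in question contribute at most
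\[
\frac1{N^2}\Ex_x\sum_{y',c}\nrm{\zeta_{y'}^{xc}}^2=\frac\omega N .
\]

\paragraph{Upper bound: three distinct settings.}
Abbreviate the pair $(y_l,b^l)$ by the index $l$. The remaining terms of Eq.~\eqref{eq:T1} add up to
\[
Z=\frac1{N^2}\sum_{1,2,3}\kappa_{123}\braket{\phi_1|D_2^\dagger D_2J\phi_3},
\]
where $y_1,y_2,y_3$ are distinct and $q\,\kappa_{123}$ counts the pairs $(x,a)$ compatible with all three. Lemma~\ref{lem:count}(iii) gives $0\le\kappa_{123}\le2/q$. Because operators of different parties commute,
\[
\braket{\phi_1|D_2^\dagger D_2J\phi_3}
=\braket{D_2B_1E_3JE_1\psi|G_1G_3D_2B_3\psi}.
\]
We take absolute values, extend the sum to all settings, and apply the Cauchy-Schwarz inequality. For the left vectors, summing over $2$, then $3$, then $1$ gives
\begin{align*}
\sum_{1,2,3}\nrm{D_2B_1E_3JE_1\psi}^2
&\le N\sum_1\av{B_1E_1J\Lambda JE_1}\\
&\le N^2Lw .
\end{align*}
For the right vectors, we sum over $1$ with Eq.~\eqref{eq:G2}, then over $2$ and $3$:
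\begin{align*}
\sum_{1,2,3}\nrm{G_1G_3D_2B_3\psi}^2
&\le2N\sum_{2,3}\nrm{D_2B_3\psi}^2\\
&\le2N^2\eta .
\end{align*}
Thus $|Z|\le(2/q)\sqrt{2Lw\eta}\le\eta\sqrt{8L}/q$, and
\begin{equation}\label{eq:Tup}
\sqrt T\le\sqrt{\frac\omega N}+\sqrt{\frac\omega N+\frac{\eta\sqrt{8L}}q}.
\end{equation}

\paragraph{Combination.}
By Eq.~\eqref{eq:Tlow}, $\sqrt T\ge\tau:=2^{-1/4}\eta u^{3/2}$. Moreover,
\[
\tau-2\sqrt{\omega/N}=2^{-1/4}\eta\sqrt u\,(u-u_0)>0 .
\]
In Eq.~\eqref{eq:Tup}, we replace $\sqrt T$ by $\tau$, subtract $\sqrt{\omega/N}$, and square. This gives
\[
\frac{\eta\sqrt{8L}}q\ge\tau\Bigl(\tau-2\sqrt{\omega/N}\Bigr)
=\frac{\eta^2u^2(u-u_0)}{\sqrt2}.
\]
Hence $\sqrt L\ge\eta q\,(u-u_0)^3/4$, which proves Lemma~\ref{lem:list}.\hfill$\square$

\section{Single-round entropy}\label{App:C}

\paragraph{Including test errors.}
The inequality $G_{yb}^2\ge2\theta G_{yb}-\theta^2$ and Eq.~\eqref{eq:err} imply $\omega\ge2\theta(w-\eta\varepsilon)-\theta^2w$. Put $W=w/\eta\in[0,1]$. Since $2^{5/4}<2.38$, we obtain $u-u_0\ge k(W-\Delta)$. Lemma~\ref{lem:list} then gives, for every family of projectors $E_{yb}$,
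\begin{equation}\label{eq:LW}
L\ge\eta\,C\,(W-\Delta)_+^6,\qquad C=\frac{k^6\eta d}{16}.
\end{equation}

\paragraph{Integral representation.}
We use Frenkel's formula for the relative entropy \cite{Frenkel,Jencova}, which was brought to device-independent analysis by Ko{\ss}mann and Schwonnek \cite{KS}. For operators $0\le\rho\le\sigma$, it can be written as
\begin{multline}\label{eq:frenkel}
\Tr\rho\,(\ln\sigma-\ln\rho)\\
=\int_0^1\frac{dt}t\bigl[\Tr\rho-\Tr(\rho-t\sigma)_+\bigr]-\Tr\rho .
\end{multline}
Let $\rho_{yb}\le\rho_E$ be Eve's subnormalized state for outcome $b$ of setting $y$. In nats, $H(B|YE)$ is the average over $y$ of the sum of $\Tr\rho_{yb}(\ln\rho_E-\ln\rho_{yb})$ over all outcomes. The term of the outcome $\varnothing$ is nonnegative by operator monotonicity of the logarithm, and we drop it.

For each $t$, choose $E_{yb}$ as the projector onto the positive part of $\rho_{yb}-t\rho_E$, and let $W_t$ and $L_t$ be the resulting values of $W$ and $L$. Then $\Ex_y\sum_b\Tr(\rho_{yb}-t\rho_E)_+=\eta W_t-tL_t$, so
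\[
\frac{\ln2}{\eta}H(B|YE)\ge\int_0^1\frac{dt}t\Bigl[1-W_t+\frac{tL_t}\eta\Bigr]-1 .
\]

\paragraph{Evaluation.}
By Eq.~\eqref{eq:LW}, the bracket is at least
\[
1-W_t+tC(W_t-\Delta)_+^6\ge\int_0^{1-\Delta}\!\min\{1,6Cts^5\}\,ds,
\]
as one sees by splitting the integral at $s=(W_t-\Delta)_+$. For every $c>0$, we have $\int_0^1\min\{1,ct\}\,dt/t\ge1+\ln c$. Exchanging the two integrals therefore gives
\begin{align*}
\frac{\ln2}{\eta}H(B|YE)
&\ge\int_0^{1-\Delta}\bigl[1+\ln(6Cs^5)\bigr]ds-1\\
&=(1-\Delta)\bigl[\ln6C+5\ln(1-\Delta)-5\bigr]-\Delta\\
&\ge(1-\Delta)\ln(k^6\eta d)-6 .
\end{align*}
The last step uses $\ln(6/16)>-1$ and $(1-\Delta)\ln(1-\Delta)\ge-\Delta$. Since $6/\ln2<8.66$, Theorem~\ref{thm:entropy} follows.\hfill$\square$

\section{Security against general attacks}\label{App:D}

This appendix follows the standard reduction to a single round \cite{ARV,GEAT}. Let $H_0$ be the right side of Eq.~\eqref{eq:entropy} for the honest parameters, and fix $\delta,\gamma>0$.

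\paragraph{Affine entropy bound.}
Let $H_*(\eta',p)$ be the infimum of $H(B|YE)$ over all single-round strategies with click probability $\eta'$ and probability $p$ of a click that violates Eq.~\eqref{eq:win}. This function is nonnegative. It is convex, because strategies can be mixed with a label known to all three parties. The supremum of its affine minorants is therefore its lower semicontinuous hull. The bound of Theorem~\ref{thm:entropy} is continuous near the honest parameters, so this hull is at least $H_0$ at the honest point. Hence there is an affine function $g\le H_*$ whose value at that point is at least $H_0-\delta$.

\paragraph{Entropy accumulation.}
We use the generalized entropy accumulation theorem \cite{GEAT} in the following form. Suppose that each of $n$ channels updates a private memory and Eve's system and produces a classical output $O_i$. Suppose that Eve's updated marginal depends only on her previous marginal. Let a statistic $C_i$ be determined by $O_i$ and by classical data that Eve retains. Let $f$ be an affine function of the distribution of $C_i$ that, for every input state, lower bounds the entropy of $O_i$ given Eve's updated system and a purification of the input. Then, for any event $\Omega$ defined by $C^n$,
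\[
H_{\min}^{\xi}(O^n|E)_{|\Omega}\ge
n\min_{c^n\in\Omega}f(\operatorname{freq}c^n)-O(\sqrt n).
\]
The implied constant depends only on $f$, the output alphabet, the smoothing parameter $\xi$, and a lower bound on $\Pr\Omega$.

In our protocol, the private memory comprises both devices and Alice's results $a'$. In each round, Eve sends arbitrary systems to the devices and afterwards receives the round type and the settings. These are fresh random variables, so the condition on her marginal holds. We take $O_i=(b,a)$ in test rounds and $O_i=b$ otherwise. The statistic $C_i$ takes the four values checked by Bob.

In a test round, each device answers knowing only its own setting. Bob's device does not know the round type, and Alice's measurement does not affect the joint state of Bob's outcome and Eve. The conditional entropy of $O_i$ is thus at least $H(B|YE)$ for the strategy that would be used in a test. It follows that
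\[
f(P)=g\Bigl(\frac{P_{\rm pass}+P_{\rm fail}}\gamma,\frac{P_{\rm fail}}\gamma\Bigr)
\]
is admissible. We choose the acceptance window $\Omega$ so narrow that $f\ge H_0-2\delta$ on it and that at most $2\gamma n$ rounds are tests. Honest devices pass with probability tending to one.

If $\Pr\Omega<\xi$, the protocol is secret up to an error $\xi$. Otherwise the smooth min-entropy of $O^n$ is at least $n(H_0-2\delta)-O(\sqrt n)$. Given the round types, Alice's test outcomes occupy at most $2\gamma n\log d$ bits. Moving them to Eve lowers the min-entropy by at most this amount.

\paragraph{Error correction and privacy amplification.}
In an honest non-test round, Fano's inequality gives
\[
H(B|A')\le H_1:=h(\eta)+\eta\bigl[h(Q)+Q\log d\bigr].
\]
By the Slepian-Wolf theorem, a syndrome of $n[H_1+\gamma\log(d+1)+\delta]$ bits lets Alice recover Bob's string with probability tending to one. For arbitrary devices, a two-universal verification hash of $\lceil\log(1/\xi)\rceil$ bits limits the probability of accepting unequal strings to $\xi$. These messages and the abort flags reduce the min-entropy by at most their length. The leftover hash lemma \cite{TSSR} then gives a key with security error $O(\xi)$ and length
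\[
n\bigl[H_0-H_1-3\delta-3\gamma\log(d+1)\bigr]-O(\sqrt n).
\]
As $\xi$, $\delta$, and $\gamma$ are arbitrary, Theorem~\ref{thm:rate} follows.\hfill$\square$

\paragraph{Proof of Corollary~\ref{cor}.}
We use $h(\eta)/\eta\le\log(1/\eta)+1.45$. For (a), set $\theta=1$ and $s=\eta q$, so that $\Delta=2.38/\sqrt s<0.15$. Equation~\eqref{eq:rate} gives
\begin{align*}
r/\eta&\ge2(1-\Delta)\log s-\Delta\log(1/\eta)-10.11\\
&\ge13.6-2.38-10.11>1 .
\end{align*}
For (b), $\theta=1$ gives $\Delta\le2.38/\sqrt6<1$, so the right side of Eq.~\eqref{eq:rate} grows without bound with $d$. For (c), set $\theta=1/m$. Then $k\ge1/m$ and
\[
\Delta\le\nu\Bigl(1+\frac1m\Bigr)+\frac{2.38}m\le\nu+\frac3m<1 .
\]
Since $\log d=2m$, the first term of Eq.~\eqref{eq:rate} is at least $(1-\nu)\log d-6-6\log m-\log(1/\eta)$. With $h(\nu)\le1$, the constants add up to at most $6+8.66+1.45+1<18$.\hfill$\square$

\section{Attacks and optimality}\label{App:E}

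\paragraph{Too few settings.}
We recall the model of Ref.~\cite{MassarPironio}. Eve draws a uniform setting $y^*$, an outcome $b^*$ from Bob's lossless distribution for $y^*$, and a flag that is set with probability $N\eta\le1$. Bob's device outputs $b^*$ if the flag is set and $y=y^*$, and outputs $\varnothing$ otherwise. Alice's device samples from her lossless distribution conditioned on $(y^*,b^*)$. This reproduces the honest statistics at efficiency $\eta$. Given Eve's data, the records of Alice and Bob are independent, so they contain no key. This proves Proposition~\ref{prop}(a).

\paragraph{White noise.}
We use a convex-combination attack in the sense of Ref.~\cite{Farkas}. In each round, Eve selects one of three behaviors, and Bob's device independently erases its outcome with probability $1-\eta$.
\begin{enumerate}
\item With probability $1-2\nu$, the devices are ideal.
\item With probability $\nu$, they are ideal except that $a'$ is replaced by a uniform symbol.
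\item With probability $\nu$, the devices and Eve share a uniformly random table $(b^y)_{y\in\mathcal Y}$. They output $b=a'=b^y$, while Alice's test outcome $a$ is uniform and independent.
\end{enumerate}
In both round types, the outcomes are ideal with probability $1-\nu$ and uniform otherwise, exactly as for white noise. Given Eve's classical data and $y$, the outcomes $a'$ and $b$ are independent in the last two cases. Hence $I(A'\!:\!B|YE)=(1-2\nu)\,\eta\log d$. Conditional mutual information bounds the key rate under arbitrary public discussion \cite{Maurer}, and the test rounds add at most $\gamma\log d$. This proves Proposition~\ref{prop}(b).\hfill$\square$

\end{document}
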